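\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,booktabs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Soc}{\mathrm{Soc}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\POm}{\mathrm{P\Omega}}
\newcommand{\Rad}{\mathrm{R}}
\newcommand{\N}{\mathrm{N}}
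\newcommand{\C}{\mathrm{C}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Vertex-primitive $2$-arc-transitive digraphs of large valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1990, Praeger asked whether an almost simple primitive group can be transitive on the $2$-arcs of a digraph. Giudici, Li and Xia found a family of valency $6$ in 2017. Later work has shown, for one family of simple groups after another, that such a group is never transitive on $3$-arcs, but has left the case of $2$-arcs largely undecided. We determine the vertex-stabilisers in this case, for all almost simple groups, with finitely many valencies excepted. The stabiliser is almost simple with socle $\Sp_4(2^f)$ or $\POm_8^+(q)$, and the group is not of exceptional Lie type. We also construct infinite families of both kinds, which give almost simple examples of unbounded valency.

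\bigskip
\noindent{\bf Key words:} $2$-arc-transitive digraph, primitive group, almost simple group, maximal subgroup, factorisation.\\
{\bf 2020 Mathematics Subject Classification:} 20B25, 20E28, 20D40, 05C25.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{digraph} $\Gamma$ is a finite set of vertices together with an irreflexive antisymmetric relation $\to$, and an \emph{$s$-arc} is a directed walk $v_0\to v_1\to\dots\to v_s$. Let $G\leqslant\Aut(\Gamma)$. We call $\Gamma$ \emph{$G$-vertex-primitive} if $G$ is primitive on the vertices, and \emph{$(G,s)$-arc-transitive} if $G$ is transitive on the $s$-arcs. The \emph{valency} of a vertex-transitive digraph is the number of out-neighbours of a vertex.

Praeger \cite{P89} constructed $s$-arc-transitive digraphs of every valency for every $s$. Her examples are imprimitive, and in \cite[Question 5.9]{P90} she asked whether an almost simple primitive group can act $2$-arc-transitively. Giudici, Li and Xia \cite{GLX17} gave examples of valency $6$, with $G=\PSL_3(p^2)$ and $G_v=\A_6$. To our knowledge, no other almost simple examples have appeared. Giudici and Xia \cite{GX} reduced the study of all vertex-primitive $2$-arc-transitive digraphs to the almost simple case.

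Since then the main goal has been the bound $s\leqslant2$. It has been proved for linear groups \cite{GLX19}, symplectic groups \cite{CGP25}, alternating groups \cite{CCGLPX,PWY} and exceptional groups \cite{CGP23,YC,CY}, the last step being the treatment of $E_7(q)$ and $E_8(q)$ by Chen and Yin \cite{CY}. These papers do not decide what happens when $s=2$. For example, \cite{CY} ends with a table of more than twenty candidate stabilisers in exceptional groups, none of which is known to occur. Li, Shi, Wang and Xia \cite{LSWX}, who settle the case of Cayley digraphs, describe a classification for $s=2$ as out of reach.

Our main result determines the stabilisers for $s=2$, up to finitely many possibilities for their intersection with the socle.

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let $G$ be almost simple with socle $L$, and let $u\to v$ be an arc of a $G$-vertex-primitive $(G,2)$-arc-transitive digraph. Suppose that $|L_v|>c$, as is the case if the valency exceeds $c$. Then $L$ is alternating or classical, $G_v$ is almost simple, and the pair $(\Soc(G_v),G_{uv}^{(\infty)})$ is
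\[
(\Sp_4(q),\SL_2(q^2))\text{ with $q$ even},\qquad\text{or}\qquad(\POm_8^+(q),\Omega_7(q)).
\]
\end{theorem}

Neither pair can be removed from the statement.

\begin{theorem}\label{exist}
There is a $G$-vertex-primitive $(G,2)$-arc-transitive digraph in each of the following cases.
\begin{enumerate}[\rm(a)]
\item $q=2^f$ with $f$ odd and sufficiently large, $G=\POm^+_{q^4}(\ell)$ for infinitely many primes $\ell$, $G_v=\Sp_4(q).f$, and the valency is $q^2(q^2-1)/2$.
\item $G$ is almost simple with socle $\POm^+_{32340}(p)$ for infinitely many primes $p$, $G_v=\POm_8^+(p).2^2$, and the valency is $p^3(p^4-1)$.
\end{enumerate}
\end{theorem}

Combining Theorem \ref{main} with \cite[Theorem 3.1]{P89} and \cite[Theorem 1.2, Corollaries 1.4 and 1.5]{GX} gives a statement for all primitive groups. Here $\Gamma(T)$ is the digraph of \cite[Construction 3.1]{GX}.

\begin{corollary}
A vertex-primitive $2$-arc-transitive digraph is a direct power of a digraph of valency at most $c$, of $\Gamma(T)$ for a nonabelian simple group $T$, or of a digraph satisfying the conclusion of Theorem \ref{main}.
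\end{corollary}

In particular, every candidate in the table of \cite{CY} whose order grows with $q$ is eliminated for large $q$. We do not compute $c$, and we prove nothing about stabilisers below this bound. Nor do we decide whether alternating socles occur.

The closest earlier results are \cite[Theorem 1.3]{CCGLPX}, which for alternating socle leaves the two families above together with stabilisers of diagonal type, and the factorisation lemmas of Yin, Feng and Xia \cite{YFX}. We use both. We also follow \cite{GLX19} in studying the factorisation $G_v=G_{uv}G_{vw}$ through primitive prime divisors and Scott's Lemma. Two further ingredients allow us to treat $s=2$. A factorisation of $G_v$ induces a factorisation of each of its components, however these are permuted (Lemma \ref{local}). In addition, we make systematic use of the fact that the two factors are conjugate in $G$, and not merely isomorphic. The proofs depend on the classification of finite simple groups, but involve no new machine computation.

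\section{Preliminary}

For a group $X$ and a prime $r$, we write $|X|_r$ for the $r$-part of $|X|$, $\bO_r(X)$ for the largest normal $r$-subgroup, $\bO^{r'}(X)$ for the subgroup generated by the $r$-elements, $\Rad(X)$ for the soluble radical, and $X^{(\infty)}$ for the soluble residual. A \emph{component} is a subnormal quasisimple subgroup, and $X$ \emph{involves} the groups that occur as its sections. For a group $T$ of Lie type, $q=p^f$ is the size of its field. We let $n(T)$ be the dimension of the natural module if $T$ is classical, and $248$ otherwise.

We prove Theorem \ref{main} by considering a sequence of counterexamples with $|L_v|\to\infty$. After passing to a subsequence, each parameter we meet is either \emph{bounded} or tends to infinity. In the second case we call it \emph{large}, and a group is large if its order is. Statements about large objects are meant to hold for all but finitely many terms of the sequence.

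\subsection{Number-theoretic results}
We often use Legendre's bound $(m!)_r<r^{m/(r-1)}$. A \emph{primitive prime divisor} of $p^e-1$ is a prime modulo which $p$ has order $e$.

\begin{lemma}\label{ppd}
If $p$ is prime, $e\geqslant3$ and $p^e$ is large, then $p^e-1$ has a primitive prime divisor $r$ such that $r/e$ is large.
\end{lemma}
\begin{proof}
Let $r$ be the greatest prime factor of the cyclotomic value $\Phi_e(p)$. It is primitive as soon as $r>e$. By Stewart's theorem \cite{Ste}, $r>e\exp(\log e/(104\log\log e))$ when $e$ exceeds a constant, and this constant is independent of the prime $p$. If $e$ is bounded, then $p$ is large, and $r$ is large by Siegel's theorem \cite{Sie} on polynomials with at least two distinct roots.
\end{proof}

\subsection{Group-theoretic results}
In this subsection $H=AB$ is a factorisation of a finite group. We call an action \emph{tight} if it is $2$-transitive, or transitive of degree at most $3$.

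\begin{lemma}\label{orbit}
\begin{enumerate}[\rm(a)]
\item Let $\Delta$ be a transitive $H$-set, with subsets $\Delta_A$ and $\Delta_B$ invariant under $A$ and $B$ respectively. Then $|\Delta_A\cap\Delta_B^h|=|\Delta_A||\Delta_B|/|\Delta|$ for all $h\in H$.
\item No nontrivial irreducible $\mathbb CH$-module has nonzero fixed vectors for both $A$ and $B$.
\item In a tight action of $H$, at least one of $A$ and $B$ is transitive.
\end{enumerate}
\end{lemma}
\begin{proof}
Writing $h=ba$ shows that the left side of (a) is independent of $h$, so it equals its average over $H$. In (b), let $x,y$ be such vectors and take an invariant inner product. Then $\langle x^h,y\rangle$ is independent of $h=ab$. The vectors $x^h-x^{h'}$ therefore span a proper submodule, and so $H$ fixes $x$. Part (c) follows from (b) in the $2$-transitive case, and from (a) in degree $3$.
\end{proof}

For a component $K_i$ of $H$, put $T_i=K_i/\mathrm Z(K_i)$. Let $A_i$ and $B_i$ be the subgroups of $\Aut(T_i)$ induced by $\N_A(K_i)$ and $\N_B(K_i)$.

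\begin{lemma}\label{local}
We have $T_i\subseteq A_iB_i$.
\end{lemma}
\begin{proof}
Let $\Delta$ be the set of right cosets of $C=\C_H(K_i)$, and let $\Delta_A$ and $\Delta_B$ be the orbits of the coset $C$ under $A$ and $B$. Take $t\in K_i$. If $h\notin\N_H(K_i)$, then $hth^{-1}$ lies in another component, so $t$ fixes $Ch$. The remaining cosets form a subgroup of $\Aut(T_i)$, which meets $\Delta_A$ in $A_i$ and $\Delta_B$ in $B_i$. Hence Lemma \ref{orbit}(a) gives $|A_i\cap B_it|=|A_i\cap B_i|>0$.
\end{proof}

Consequently, if $A_i$ fixes an object $x$ and $B_i$ fixes an object $y$, then the relative position of $x$ and $y^t$ is the same for all $t\in T_i$. For instance, $A_i$ and $B_i$ cannot both normalise nontrivial Sylow $r$-subgroups of $T_i$.

Let $T$ be simple, and let $X,Y\leqslant\Aut(T)$ satisfy $T\subseteq XY$. We call $(X,Y)$ \emph{proper} if neither group contains $T$. The almost simple group $XT\cap YT$ is the product of its intersections with $X$ and $Y$, and both intersections supplement $T$. So the results on factorisations of almost simple groups apply to $(X,Y)$.

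\begin{lemma}[{\cite[Lemmas 2.6 and 2.7]{YFX}}]\label{yfx}
Suppose that $T\subseteq XY$, and that $X$ and $Y$ have the same insoluble composition factors, with multiplicities. Then one of the following holds.
\begin{enumerate}[\rm(a)]
\item Both $X$ and $Y$ contain $T$.
\item $X^{(\infty)}\cong Y^{(\infty)}$, these groups have index at most $2$ in $X\cap T$ and $Y\cap T$, and $(T,X^{(\infty)})$ is $(\A_6,\A_5)$, $(\mathrm M_{12},\mathrm M_{11})$, $(\Sp_4(q),\SL_2(q^2))$ with $q\geqslant4$ even, or $(\POm_8^+(q),\Omega_7(q))$.
\item $X$ and $Y$ are soluble, and some odd prime divisor of $|T|$ is coprime to $|X|$ or to $|Y|$. Apart from finitely many groups, $T=\PSL_2(q)$, and the two orders divide $2(q+1)f$ and $q(q-1)f$.
\end{enumerate}
\end{lemma}

In case (b) we call $(X,Y)$ an \emph{exceptional pair}. The subgroups of $T$ isomorphic to $X^{(\infty)}$ then fall into \emph{families}. In the first three cases these are two conjugacy classes, interchanged by an outer automorphism. In the last case they are the reducible family and the two spin families, which are permuted by triality. The groups $X^{(\infty)}$ and $Y^{(\infty)}$ lie in different families. When $T$ is viewed as a classical group, at least one of them is absolutely irreducible on the natural module.

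The next facts are read off from \cite[Theorem D and Tables 1--5]{LPS}.

\begin{lemma}\label{lps}
Let $T$ be large, and let $T\subseteq XY$ with $(X,Y)$ proper.
\begin{enumerate}[\rm(a)]
\item If $T=\A_m$, then $X$ or $Y$ lies between $\A_{m-k}$ and $\Sy_{m-k}\times\Sy_k$, where $1\leqslant k\leqslant5$.
\item Suppose that $T$ has Lie type and untwisted rank $\rho$, and that $X\cap T$ lies in no proper parabolic subgroup. Then $|T:X\cap T|_p$ is at least $q^{\rho/4}$, and at least $q^3$ if $T=G_2(q)$.
\item $T\neq\PSU_3(q)$. If $T=\PSL_2(q)$, then $|X|$ or $|Y|$ divides $2(q+1)f$. If $T=\PSL_3(q)$, then $X$ or $Y$ fixes a point or a line. If $T=\PSp_a(q)$ with $q$ odd, then $X$ or $Y$ fixes a point.
\item Let $q$ be odd and $a\geqslant6$. If $T=\PSL_a(q)$ and $Y$ preserves an extension field, then $X$ fixes no antiflag. If $T=\PSU_a(q)$ and $Y$ fixes a nonsingular point, then $X$ preserves no extension field and no pair of complementary totally singular subspaces.
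\end{enumerate}
\end{lemma}

Let $T$ be a large simple group of Lie type. We call a prime $r$ \emph{admissible} for $T$ if $r/(n(T)f)$ is large, the Sylow $r$-subgroups of $T$ are cyclic and nontrivial, and either $T=\PSL_2(r)$ or $r$ divides the order of no proper parabolic subgroup. Let $d(T)$ be the largest $d$ for which $\Phi_d(q)$ is a factor of the order polynomial of $T$. By Lemma \ref{ppd} and the order formulae, some primitive prime divisor of $p^{d(T)f}-1$ is admissible, unless $T=\PSL_2(p)$, in which case $p$ is admissible. This is our choice of $r$ unless we say otherwise.

\begin{lemma}\label{adm}
Let $r$ be admissible for $T$.
\begin{enumerate}[\rm(a)]
\item Distinct Sylow $r$-subgroups of $T$ intersect trivially. If $R$ is one of them and $r\neq p$, then $|\N_T(R)|_p\leqslant n(T)$.
\item If $X\leqslant\Aut(T)$, then $Y=\bO^{r'}(X)$ is cyclic or quasisimple. If $Y\neq1$, then $X/Y$ is soluble.
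\end{enumerate}
\end{lemma}
\begin{proof}
This is clear for $\PSL_2(r)$, so let $r\neq p$, and let $x$ be a nontrivial $r$-element. By the Borel--Tits theorem, $x$ normalises no nontrivial $p$-subgroup. Thus $x$ is regular semisimple and $\C_T(x)$ lies in a maximal torus. Moreover, $\N_T(R)/\C_T(R)$ is cyclic of order at most $n(T)$. This gives (a).

Suppose that $x$ normalises an $r'$-subgroup $Z$ of $T$. Then it normalises a Sylow $p$-subgroup of $Z$, so $Z\langle x\rangle$ is a $p'$-group. It therefore has a faithful complex projective representation of degree at most $n(T)$. A complex linear group of degree less than $(r-1)/2$ has a normal Sylow $r$-subgroup \cite{FT}, and so $x$ centralises $Z$.

Hence the largest normal $r'$-subgroup $Z$ of $Y$ is central. If $\bO_r(Y)\neq1$, then $Y$ is cyclic by (a). Otherwise, if $Y\neq1$, the group $Y/Z$ has a simple self-centralising normal subgroup. As the Sylow $r$-subgroups are cyclic, Burnside's transfer theorem shows that this subgroup has index prime to $r$, so it is all of $Y/Z$. Finally, $X/Y$ is soluble by the Frattini argument, since $\N_{\Aut(T)}(R)$ is soluble.
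\end{proof}

\begin{lemma}\label{link}
Let $K_1,\dots,K_m$ be an $H$-invariant set of components, with each $T_i$ large and either alternating or of Lie type. Then $A$ and $B$ cannot both normalise subgroups of $\prod T_i$ that are products of $m/2$ full diagonal subgroups on disjoint pairs of factors.
\end{lemma}
\begin{proof}
Let $M_i$ be the real Steinberg module of $T_i$, realised as the top reduced homology of the building, or the deleted permutation module if $T_i$ is alternating. Every isomorphism $T_i\to T_j$ canonically induces an isometry $M_i\to M_j$. So $H$ acts on $\bigotimes M_i$, and this module is absolutely irreducible and nontrivial. A full diagonal subgroup of $T_i\times T_j$ is the graph of an isomorphism, and so it determines a nonzero vector of $M_i\otimes M_j$. The tensor products of these vectors would be fixed by $A$ and by $B$, contrary to Lemma \ref{orbit}(b).
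\end{proof}

\subsection{Graph-theoretic results}

\begin{lemma}\label{graph}
Let $G$ be a nonregular primitive group, and let $H=G_v$.
\begin{enumerate}[\rm(a)]
\item If $u\to v\to w$ in a $(G,2)$-arc-transitive digraph, then $H=G_{uv}G_{vw}$, and every nontrivial normal subgroup of $G$ is arc-transitive.
\item Suppose that $H=AA^g$ with $A<H$ and $g\in G$. Then $(v,v^g)^G$ is the arc set of a $(G,2)$-arc-transitive digraph.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is \cite[Lemma 2.2 and Corollary 2.11]{GX}. Part (b) is the method of \cite{GLX17}. A group is never the product of two conjugates of a proper subgroup, so $g\notin H=\N_G(H)$. With $u=v^{g^{-1}}$ and $w=v^g$, the groups $G_{uv}\geqslant A$ and $G_{vw}\geqslant A^g$ are therefore proper subgroups of $H$ with product $H$. They are not conjugate in $H$, so the orbital is not self-paired. Now apply \cite[Lemma 2.2]{GX}.
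\end{proof}

\section{Proof of Theorem \ref{main}}

We assume the following throughout this section.

\begin{hypothesis}\label{hyp}
$G$ is almost simple with socle $L$, and $u\to v\to w$ is a $2$-arc of a $G$-vertex-primitive $(G,2)$-arc-transitive digraph $\Gamma$ for which $L_v$ is large. We put $H=G_v$, $A=G_{uv}$ and $B=G_{vw}$, and take $g\in L$ with $(u,v)^g=(v,w)$.
\end{hypothesis}

Thus $H=AB$ and $B=A^g$, so $|H|$ divides $|A|^2$. Also $G=LA=\langle H,g\rangle$. Since $H$ is the normaliser of each of its nontrivial normal subgroups,
\begin{equation}\label{normal}
N_1^g\neq N_2\quad\text{for all nontrivial normal subgroups $N_1,N_2$ of $H$.}
\end{equation}
Reversing the arcs interchanges $A$ with $B$ and $g$ with $g^{-1}$.

Most of our arguments end in the following situation. We say that $\Gamma$ is \emph{stationary} at a component $K_1$ of $H$ if, after replacing $(w,g)$ by $(w^h,gh)$ for a suitable $h\in H$, there is a quasisimple group $S\leqslant A\cap K_1$ such that $S^g\leqslant K_1$ and either
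\begin{itemize}
\item $S=K_1$; or
\item $(A_1,B_1)$ is an exceptional pair, and $S$ and $S^g$ map onto $A_1^{(\infty)}$ and $B_1^{(\infty)}$.
\end{itemize}
If $K_1$ is normal in $H$, then we take $h=1$.

\begin{lemma}\label{stat}
Suppose that $\Gamma$ is stationary at $K_1$, and that $H$ acts tightly on the conjugates of $K_1$. Then $K_1^g\neq K_1$, so $(A_1,B_1)$ is an exceptional pair. Moreover, $\N_H(K_1)$ is not transitive on the families.
\end{lemma}
\begin{proof}
If $K_1^g=K_1$, then $K_1$ is a component of $G_u$, $G_v$ and $G_w$. One of $A$ and $B$ is transitive on the $H$-conjugates of $K_1$. Hence $g$ normalises their product, contrary to \eqref{normal}. For $h\in\N_H(K_1)$ we have $H=AB^h$. So $(A_1,B_1^h)$ is again an exceptional pair by Lemma \ref{local}, and its members belong to different families.
\end{proof}

Subsections \ref{s:par}--\ref{s:few} treat $H$ according to its structure. The last three subsections apply the results to the maximal subgroups of each kind of simple group.

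\subsection{Parabolic maximal subgroups}\label{s:par}
The following lemma was proved for exceptional groups in \cite{YC,CY}. Our proof is uniform, and does not need $L_v$ to be large.

\begin{lemma}\label{par}
$L_v$ is not a parabolic subgroup of $L$.
\end{lemma}
\begin{proof}
Suppose that $L_v=P_J$, where $J$ is a subset of the set $\Pi$ of simple roots. Take all roots of unit length in the reflection representation of the Weyl group $W$. By maximality, the diagram symmetries induced by $G$ are transitive on $\Pi\setminus J$. Let $\lambda$ be the sum of the fundamental weights indexed by $\Pi\setminus J$. For vertices $x,y$ in relative position $W_JzW_J$, the number $F(x,y)=(\lambda,\lambda z)$ is $G$-invariant.

Identify the vertices of $\Gamma$ that lie in the standard apartment with the vectors in $\lambda W$. There $F$ is the inner product. We may take $u=\mu$ and $w=\nu$ in this apartment, with $\mu$ and $\nu$ both $J$-dominant. As $L$ is arc-transitive, the diagram symmetries induced by $G$ fix $\mu$ and $\nu$. Neither vector is dominant, because neither equals $\lambda$. Hence $(\mu,\alpha)<0$ and $(\nu,\alpha)<0$ for every $\alpha\in\Pi\setminus J$.

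It follows that the root subgroup $X_{-\alpha}$ fixes $u$ and $w$. Take $1\neq x\in X_\alpha\leqslant L_v$, and write $x=yny'$, where $y,y'\in X_{-\alpha}$ and $n$ represents the reflection $s_\alpha$. Then
\[
F(u^x,w)=(\mu s_\alpha,\nu)=(\mu,\nu)-2(\mu,\alpha)(\nu,\alpha)\neq F(u,w).
\]
This is impossible, since $u^x\to v\to w$ is also a $2$-arc.
\end{proof}

\subsection{Normalisers of tori}
Write $L=\bO^{p'}(\bar G_\sigma)$, where $\bar G$ is an adjoint simple algebraic group. When a maximal subgroup of $G$ normalises a maximal torus, the order polynomial of the torus is a power of a single cyclotomic polynomial $\Phi$; see \cite[Chapter 4]{KL}, \cite{BHR} and \cite[Table 5.2]{LSS}. For Suzuki and Ree groups, $\Phi$ is taken over $\Q(\sqrt p)$.

\begin{lemma}\label{torus}
Suppose that $H$ is the normaliser of a maximal torus. Then the rank of $L$ is large, and the torus is not of type $\GL_1(q^n)$ or $\GU_1(q^n)$.
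\end{lemma}
\begin{proof}
Suppose not. For a vertex $x$, let $\bar T_x$ be the torus normalised by $G_x$, and put $T_x=\bar T_x\cap L$. The index $|H:T_v|$ is $O(f)$ in bounded rank, and at most $2n^2f$ for the two cyclic types. In either case $|T_v|>|H:T_v|^3$. The normal subgroup $S=T_u\cap T_v$ of $A$ has index at most $|H:T_v|^2$, and $|A|\geqslant|H|^{1/2}$. So $S\neq1$.

Now $\bar T_u$ and $\bar T_v$ are Sylow $\Phi$-tori of the connected reductive group $\bar C=\C_{\bar G}(S)^\circ$. By \cite{BM} they are conjugate under $\bar C_\sigma=\bO^{p'}(\bar C_\sigma)(\bar T_v)_\sigma$. Thus some $y\in\C_L(S)$ maps $u$ to $v$. Then $A^y$ is the stabiliser of an arc leaving $v$, so $H=AA^y$. Hence $S$ is normal in $\langle H,y\rangle=G$, a contradiction.
\end{proof}

\subsection{Stabilisers with one insoluble composition factor}

\begin{lemma}\label{one}
Suppose that $H$ has exactly one insoluble composition factor $T$, and that $T$ is large. If $T=\PSL_2(q)$, suppose also that $|T|$ does not divide $16f^2|\Rad(H)|$. Then the images of $A$ and $B$ in $H/\Rad(H)$ both contain $T$, or form an exceptional pair. In particular, if $H^{(\infty)}$ is quasisimple, then $\Gamma$ is stationary at $H^{(\infty)}$.
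\end{lemma}
\begin{proof}
As $A\cong B$, Lemma \ref{yfx} applies to the two images. In case (c) of that lemma, the greatest common divisor of their orders divides $4f$. Then $|A|$ divides $4f|\Rad(H)|$, whereas $|T||\Rad(H)|$ divides $|A|^2$. This contradicts our assumption. For the last assertion take $S=A^{(\infty)}$.
\end{proof}

The condition on $\PSL_2(q)$ holds whenever we use the lemma. For subfield subgroups $|\Rad(H)|$ is $1$ or a prime, for subgroups in $\cC_6$ its greatest common divisor with $q+1$ is bounded, and in all other cases $|\Rad(H)|_p=O(f)$.

\begin{lemma}\label{c6}
If $L$ is classical, then $H$ is not in the Aschbacher class $\cC_6$.
\end{lemma}
\begin{proof}
Otherwise $H^{(\infty)}=Q.X$, where $Q=r^{2k}$ is the natural module for a large group $X=\Sp_{2k}(r)$ or $\Omega_{2k}^\pm(2)$. There is no exceptional pair for such $X$. So, by Lemma \ref{one}, $A^{(\infty)}$ and $B^{(\infty)}$ supplement $Q$ in $H^{(\infty)}$. By \eqref{normal} and the irreducibility of $Q$, they are complements.

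The group $B$ is transitive on the $H$-conjugates of $A^{(\infty)}$, so the orbits of $B^{(\infty)}$ on them have a common length. The $Q$-conjugates of $A^{(\infty)}$ form a union of these orbits, so this length is a power of $r$. By Guralnick's classification \cite{Gur}, $X$ has no proper subgroup of $r$-power index. Hence $B^{(\infty)}$ normalises $A^{(\infty)}$, and so they are equal. But then this complement is normal in $AB=H$, which is absurd.
\end{proof}

\subsection{Stabilisers with many factors}
In this subsection $H$ is of one of three kinds:
\begin{itemize}
\item the stabiliser of a decomposition $V_1\oplus\dots\oplus V_m$ in $\cC_2$;
\item the stabiliser of a decomposition $V_1\otimes\dots\otimes V_m$ in $\cC_7$;
\item a subgroup of diagonal type, with socle $T^m$, in an alternating or symmetric group.
\end{itemize}
We refer to the $m$ summands or factors as \emph{coordinates}, and write $N$ for the kernel of $H$ on them. We say that $H$ has \emph{many factors} if $m$ is large and the group induced on a coordinate by its stabiliser does not involve $\A_{m-5}$. We assume this for the rest of the subsection. Then $H/N$ is $\A_m$ or $\Sy_m$.

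By Lemma \ref{lps}(a), one of $AN/N$ and $BN/N$ has a composition factor $\A_{m-k}$ with $k\leqslant5$. As $A\cong B$ and $N$ does not involve $\A_{m-5}$, both have this factor. One of them is transitive, so $k=0$, and both contain $\A_m$. Therefore $D=A\cap N$ is the largest normal subgroup of $A$ not involving $\A_m$, and $D^g=B\cap N$.

We may now label the coordinates of $u$, $v$ and $w$ so that $A$ permutes those of $u$ and $v$ in the same way, and $B$ permutes those of $v$ and $w$ in the same way. Multiplying $g$ by an element of $B\cap L$, we may assume that $g$ respects the label $1$.

Let $J$ be a set of one or two labels, and let $A_{(J)}$ be its pointwise stabiliser in $A$. Define $E_J$ to be the smallest normal subgroup of $A_{(J)}$ whose quotient does not involve $\A_{m-5}$. In the case $\cC_2$ we make this definition in the preimage of $A\cap L$ in the quasisimple matrix group. The group $E_J$ acts trivially on the coordinates of $u$ and $v$ labelled by $J$, and induces the alternating group on the other labels. Also $E_{J'}\leqslant E_J$ if $J\subseteq J'$.

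\begin{lemma}\label{many2}
A subgroup $H$ in $\cC_2$ does not have many factors.
\end{lemma}
\begin{proof}
Let $U_i$, $V_i$ and $W_i$ be the summands of $u$, $v$ and $w$. In the linear case, ``isometry'' means linear isomorphism. The group $N$ induces arbitrary isometries on $V_1,\dots,V_{m-1}$, since determinants and spinor norms can be corrected on $V_m$.

\emph{Case 1: $U_1\cap V_1\neq0$.} This subspace is proper in $V_1$, because $u\neq v$. The subspaces $U_i\cap V_i$ and $V_j\cap W_j$ are all isometric. By Witt's Lemma, some $h\in N$ maps $V_i\cap W_i$ to $U_i\cap V_i$ for all $i<m$. Let $\Delta$ be the $H$-orbit of these subspaces, and suppose that $t$ of its members lie in $V_1$. Put $\epsilon=2$ if $G$ contains a duality, and $\epsilon=1$ otherwise.

Then $|\Delta|=\epsilon mt$, while the $A$-orbit of $U_1\cap V_1$ and the $B$-orbit of $V_1\cap W_1$ have length $\epsilon m$. Lemma \ref{orbit}(a) gives $\epsilon m/t\geqslant m-1$, so $t\leqslant\epsilon$. In the linear case $t\geqslant3$. Hence $t=\epsilon=1$, and both orbits equal $\Delta$. Now $\Delta$ is invariant under $\langle H,g\rangle=G$, which is absurd.

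\emph{Case 2: $U_1\cap V_1=0$.} The fixed space of $E_1$ on $V_2\oplus\dots\oplus V_m$ projects injectively to each summand, and it contains the projection of $U_1$. So it projects bijectively to each summand. Thus, for $i,j\neq1$, all elements of $E_1$ that take $V_i$ to $V_j$ induce the same isometry $\phi_{ij}$. The same holds for each $E_k$. The isometry $\phi_{ij}$ does not depend on $k$, since $E_{\{k,l\}}\leqslant E_k\cap E_l$. Therefore the groups $E_k$ generate a group $E\cong\A_m$, normalised by $A$, that permutes the summands by means of the $\phi_{ij}$. Similarly $E^g$ permutes them by means of isometries $\psi_{ij}$.

Let $\Delta_A$ and $\Delta_B$ be the sets of $3$-cycles of $E$ and $E^g$. Some $h\in N$ carries $\psi_{ij}$ to $\phi_{ij}$ for all $i,j<m$, so $|\Delta_A\cap\Delta_B^h|\geqslant(1-3/m)|\Delta_A|$. The $H$-class $\Delta$ containing these sets satisfies $|\Delta|\geqslant2|\Delta_A|$, because $N$ centralises no member of $\Delta_A$. Lemma \ref{orbit}(a) now gives $|\Delta_A\cap\Delta_B^h|\leqslant|\Delta_A|/2$, a contradiction.
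\end{proof}

\begin{lemma}\label{many}
If $H$ is in $\cC_7$ or of diagonal type, and has many factors, then $\Gamma$ is stationary at a component of $H$.
\end{lemma}
\begin{proof}
Here $\Soc(H)=K_1\times\dots\times K_m$, with each $K_i$ isomorphic to a simple group $T$. Put $D_i=\C_D(K_i)$. The nonabelian chief factors of $D$ correspond bijectively to their centralisers $C$ in $D$, and the chief factors of $D/D_i$ are those with $C\geqslant D_i$. Every such $C$ contains some $D_j$, because $[D_1,\dots,D_m]=1$.

We claim that $C\geqslant D_i$ if and only if $E_i$ normalises $C$. One direction holds because $E_i$ centralises $D/D_i$. Conversely, suppose that $E_i$ normalises $C$, and that $C\geqslant D_j$ with $j\neq i$. Conjugating by $E_i$ gives $C\geqslant D_k$ for all $k\neq i$, and conjugating by $E_j$ then gives $C\geqslant D_i$. This proves the claim.

The same criterion holds for $B$, and $g$ carries one criterion to the other. Since $D/D_1$ has index at most $2$ in $A_1$, the groups $A_1$ and $B_1$ have the same insoluble composition factors. We may therefore apply Lemmas \ref{local} and \ref{yfx}.

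For an odd prime $s$ dividing $|T|$, we have $|H|_s\leqslant|A|_s^2\leqslant|D|_s^2(m!)_s^2$. Hence
\begin{equation}\label{count}
|D|_s^2\geqslant|T|_s^m/(m!)_s>|T|_s^{m/2}.
\end{equation}
So $s$ divides $|A_1|$, and likewise $|B_1|$. This rules out Lemma \ref{yfx}(c).

Thus $S_0=A_1^{(\infty)}$ is simple, and $D^{(\infty)}$ is a subdirect product of $m$ copies of $S_0$. As $A$ is primitive on the labels, Scott's Lemma shows that $D^{(\infty)}$ is either the whole direct product or a diagonal subgroup. Choose $s$ not dividing $|\Out(T)|$, which is possible for every simple group $T$. In the diagonal case $|D|_s\leqslant|T|_s$, contrary to \eqref{count}. So each simple factor of $D^{(\infty)}$ lies in a single $K_i$. The same is true for $(D^g)^{(\infty)}$, and the lemma follows.
\end{proof}

\subsection{Stabilisers with few factors}\label{s:few}
In this subsection $K_1,\dots,K_m$ is an $H$-invariant set of components of $H$, with product $K$. The \emph{support} of a subgroup of $K$ is the set of $i$ for which it projects nontrivially to $T_i$. The subgroup is \emph{pure} if its support has size $1$. When $m=2$, a \emph{full diagonal} is a quasisimple subgroup of $K$ that projects onto both $T_1$ and $T_2$.

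\begin{lemma}\label{sizes}
Suppose that $m\neq2$, that $H$ acts tightly on the $K_i$, and that $A$ is transitive on them. Let $\{S_1,\dots,S_l\}$ be an $A$-class of nontrivial subgroups of $K$ with disjoint supports, where $l\geqslant m/2$. Suppose that the $S_j^g$ also lie in $K$ and have disjoint supports. Then either all $2l$ supports have size $1$, or all have size $2$.
\end{lemma}
\begin{proof}
The supports of the $S_j$ have a common size $m/l\leqslant2$, and those of the $S_j^g$ have a common size at most $m/l$. So we need only exclude the case where these sizes are $2$ and $1$. In that case $m\geqslant4$ and $H$ is $2$-transitive. Moreover, $A$ preserves a set of $m$ ordered pairs of distinct indices, and $B$ preserves a set of $l(l-1)$ such pairs. By Lemma \ref{orbit}(a), $m-1=2l-1$ divides $l(l-1)$, which is false for $l\geqslant2$.
\end{proof}

\begin{lemma}\label{alt}
Suppose that $H$ acts tightly on the $K_i$, and that one of the following holds.
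\begin{enumerate}[\rm(a)]
\item $K_i=\A_a$ with $a$ large, $a\geqslant m-5$, and $H/K\leqslant\Sy_2\times\Sy_m$.
\item $T_i=\PSL_2(q)$ with $q$ large, $m$ is bounded, $|H:K|_p=O(f)$, and $H/K$ does not involve $T_i$.
\end{enumerate}
Then $m=2$, and some $K_i$ is conjugate in $G$ to a full diagonal.
\end{lemma}
\begin{proof}
We may assume that $A$ is transitive. We first find $S_1,\dots,S_l$ as in Lemma \ref{sizes}, such that each $S_j$ and $S_j^g$ is quasisimple and projects onto $T_i$ for every $i$ in its support.

In (a), let $s$ be any prime in $(a/2,a]$. Then $|K|_s=s^m$ and $|H:K|_s\leqslant s^2$, and $|H:K|_s=1$ unless $m\geqslant s$. Hence $|A\cap K|_s>s^{m/3}$. So the projection of $A\cap K$ to $K_1$ has order divisible by all these primes. By Jordan's theorem it has a natural normal subgroup $\A_b$ with $b>a/2$. By Scott's Lemma, $\bO^{s'}(A\cap K)$ is a product of $l>m/3$ copies $S_j$ of $\A_b$ with disjoint supports. Since $l$ divides $m$, we have $l\geqslant m/2$.

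The $S_j^g$ are $B$-conjugate components of $B$. They lie in $K$, because $\A_b^l$ does not embed in $\Sy_m$. They have disjoint supports and act naturally on $b$ points, because $b>a/2$. If $b<a$, then $A_i$ and $B_i$ are both intransitive on the $a$ points for some $i$, contrary to Lemma \ref{local}. So $b=a$.

In (b), suppose that $A_1$ does not contain $T_1$. Then $T_1$ is not a composition factor of $A\cong B$, so every pair $(A_i,B_i)$ is proper. By Lemma \ref{lps}(c) and the transitivity of $A$, either all $|A_i|$ or all $|B_i|$ divide $2(q+1)f$. This contradicts $|H|_p\leqslant|A|_p^2$. So $A\cap K$ projects onto each $T_i$. Scott's Lemma now provides the $S_j$, and the same inequality gives $l\geqslant m/2$. The $S_j^g$ lie in $K$ because $H/K$ does not involve $T_i$.

The supports cannot all have size $1$, by \eqref{normal}, and they cannot all have size $2$, by Lemma \ref{link}. So $m=2$ by Lemma \ref{sizes}, and one of $S_1$ and $S_1^g$ is a component while the other is a full diagonal.
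\end{proof}

For the rest of the subsection we suppose that
\begin{equation}\label{setup}
\parbox{0.85\textwidth}{the $T_i$ are large groups of Lie type in characteristic $p$, the prime $r$ is admissible for each of them, $|T_i|_r$ is independent of $i$, and $r$ does not divide $|H:K|$.}
\end{equation}
Then $\bO^{r'}(A)\leqslant K$, and by Lemma \ref{adm}(b) each of its projections is cyclic or quasisimple. Hence
\[
\bO^{r'}(A)=\bO_r(A)S_1\cdots S_l,
\]
where the $S_j$ are quasisimple and the factors have pairwise disjoint supports. We call the nontrivial factors the \emph{pieces} of $A$. Their images under $g$ are the pieces of $B$.

\begin{proposition}\label{few}
Assume \eqref{setup}, and suppose that $H$ has at most two orbits on the $K_i$. After reversing the arcs if necessary, one of the following holds.
\begin{enumerate}[\rm(a)]
\item $\Gamma$ is stationary at some $K_i$.
\item Some piece $Y$ of $A$ is supported in one orbit, and $Y^g$ is supported in the other.
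\item Some quasisimple piece $S$ of $A$ is pure, and $S^g$ is not pure.
\end{enumerate}
Moreover, we have the following.
\begin{enumerate}[\rm(i)]
\item If the action is tight and $m\neq2$, then {\rm(a)} holds.
\item Suppose that $m=2$ and {\rm(c)} holds. Suppose also that $|H:K|_p=O(f)$, or that $T_1\cong T_2\cong G_2(q)$ and $|H:K|_p=O(qf)$. Then $S$ is one of the $K_i$ and $S^g$ is a full diagonal.
\item If $m=2$, {\rm(b)} holds and $|T_1|\geqslant|T_2|$, then $(A_1,B_1)$ is proper.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $\bO_r(A)\neq1$. If the supports of $\bO_r(A)$ and $\bO_r(B)$ meet the same orbit, then they share an index $i$, by Lemma \ref{orbit}(a). Then $A_i$ and $B_i$ both normalise Sylow $r$-subgroups of $T_i$, contrary to Lemma \ref{local}. So (b) holds.

Now let $\bO_r(A)=1$. Since $|H|_r\leqslant|A|_r^2$, we have $l\geqslant m/2$. Suppose that no piece of $A$ or $B$ is pure. Then in each group the supports partition the indices into pairs. Let $\Delta$ be the set of Sylow $r$-subgroups of $\prod T_i$, and write $\nu(X)$ for the number of Sylow $r$-subgroups of $X$. By Lemma \ref{adm}(a), each Sylow $r$-subgroup of $A$ or $B$ maps into a unique member of $\Delta$. This gives an $A$-orbit and a $B$-orbit on $\Delta$, both of length $\prod\nu(S_j)$. Lemma \ref{orbit}(a) yields
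\[
\prod\nu(S_j)^2\geqslant\prod\nu(T_i).
\]
But $\nu(S_j)\leqslant\nu(T_i)$ for both indices $i$ in the support of $S_j$, so equality holds throughout. Thus the projection of $S_j$ contains every element of order $r$ in $T_i$, and so it is $T_i$. The same holds for the pieces of $B$, contrary to Lemma \ref{link}.

We may therefore assume that some piece $S$ of $A$ lies in $K_i$. If (b) and (c) fail, then, after replacing $(w,g)$ by $(w^h,gh)$, we have $S^g\leqslant K_i$. By Lemma \ref{adm}(b), $S/\mathrm Z(S)$ is the only insoluble composition factor of $A_i$, and of $B_i$. Lemmas \ref{local} and \ref{yfx} now give (a).

(i) We may assume that $A$ is transitive. There is only one orbit, so $\bO_r(A)=1$. By Lemma \ref{sizes} and the second paragraph of this proof, all pieces of $A$ and $B$ are pure.

(ii) This is clear if $r=p$, so let $r\neq p$. Here $S^g=\bO^{r'}(B)$, and a Sylow $r$-subgroup of $S^g$ lies in a unique Sylow $r$-subgroup $P$ of $H$. The Frattini argument gives $B=S^g\N_B(P)$. From $|H|_p\leqslant|B|_p^2$ we obtain
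\[
\frac{|T_1|_p}{|S|_p}\cdot\frac{|T_2|_p}{|S|_p}\leqslant|\N_H(P)|_p^2\leqslant\bigl(n(T_1)n(T_2)|H:K|_p\bigr)^2.
\]
Suppose that $S^g$ does not project onto $T_i$. Then $(A_i,B_i)$ is proper, and $r$ divides $|B_i|$. The lower bound of Lemma \ref{lps}(b) for $|T_i:B_i\cap T_i|_p$ now contradicts the displayed inequality.

(iii) Here all pieces of $A$ and $B$ are pure, and $K_1$ and $K_2$ are normal in $H$. If $A_1\geqslant T_1$, then $K_1$ is a piece of $A$. So $K_1^g$ is $K_1$ or $K_2$, contrary to \eqref{normal}. The argument for $B_1$ is symmetric.
\end{proof}

\subsection{Classical groups}
Let $L$ be classical, with natural module $V$ over the field $F$, and suppose that $H$ is not almost simple. By Aschbacher's theorem \cite{Asc}, $H$ lies in one of the classes $\cC_1,\dots,\cC_8$, whose members are described in \cite[Chapter 4]{KL}. When $G$ involves a graph automorphism of $\Sp_4(2^f)$ or a triality, we use \cite[Tables 8.14 and 8.50]{BHR} instead. We identify components of $H$ with the corresponding matrix groups.

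\begin{lemma}\label{nonstat}
$\Gamma$ is not stationary at any component $K_1$ of $H$.
\end{lemma}
\begin{proof}
Suppose that it is. We first show that $K_1^g=K_1$. Otherwise $S$ and $S^g$ come from an exceptional pair. The nontrivial composition factors of $K_1$ on $V$ are twists of its natural module. One of $S$ and $S^g$ is absolutely irreducible on that module, and so both are, as they are conjugate in $G$. Then $S$, $S^g$ and $K_1$ span the same $\F_p$-algebra and preserve the same forms. These data determine $K_1$, so $K_1^g=K_1$ after all.

By Lemma \ref{stat}, the action on the conjugates of $K_1$ is not tight. This happens only for type $\Or_4^+(q)\wr\Sy_m$ without triality. In that case the summand $[V,K_1]$ belongs to all three of $u$, $v$ and $w$. One of $A$ and $B$ is transitive on the summands of $v$, so $u=v$ or $v=w$, a contradiction.
\end{proof}

By Lemmas \ref{one} and \ref{nonstat}, $H^{(\infty)}$ is not quasisimple. In the presence of a graph automorphism of $\Sp_4(2^f)$ or a triality, Lemmas \ref{par} and \ref{torus} then leave only type $\Or_4^+(q)\wr\Sy_2$ in $\POm_8^+(q)$. Its four components are permuted $2$-transitively, so Proposition \ref{few}(i) excludes it.

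In $\cC_5$ and $\cC_8$ there remain only the subgroups of type $\Or_4^+(q)$. In $\Sp_4(2^f)$ this is the image of a member of $\cC_2$ under a graph automorphism. In $\PSL_4(q)$ and $\PSU_4(q)$ it is the stabiliser of a tensor decomposition with two factors of dimension $2$, and we treat it with $\cC_7$. The class $\cC_6$ is excluded by Lemma \ref{c6}.

\begin{lemma}\label{c123}
$H$ is not in $\cC_1$, $\cC_2$ or $\cC_3$.
\end{lemma}
\begin{proof}
\emph{Class $\cC_1$.} By what we have shown, $H$ is not parabolic, and it is not the stabiliser of a nonsingular point of an orthogonal space. So a vertex $x$ is a decomposition $V=U_x\oplus U_x'$ with $\dim U_x\leqslant\dim U'_x$. Either $U'_x=U_x^\perp$, or $L$ is linear and $A$ contains a duality. If the two dimensions are equal, then $H$ has type $\Or_a^+(q)\times\Or_a^-(q)$, and Proposition \ref{few}(i) applies to the second factor.

Otherwise $\omega=U_u+U_v$ and $\omega^g=U_v+U_w$ lie strictly between $U_v$ and $V$. The group $H$ induces all isometries of $U_v'$. So, by Witt's Lemma, $\omega$ and $\omega^g$ lie in the same $H$-orbit $\Delta$. If there is a form, then $A$ fixes $\omega$ and $B$ fixes $\omega^g$, and Lemma \ref{orbit}(a) gives $|\Delta|=1$. In the linear case the two orbits have length $2$, and so $|\Delta|\leqslant4$. Both conclusions are false.

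\emph{Class $\cC_2$.} Let $V$ be the sum of $m$ summands of dimension $a$. By Lemma \ref{many2}, either $m$ is bounded or $m=O(a)$; see \cite[Section 5.3]{KL}. So the isometry group of a summand is large, and it does not normalise a torus, by Lemma \ref{torus}. Type $\GU_2(q)\wr\Sy_m$ is excluded by Lemma \ref{alt}(b), since a component and a full diagonal have commutator spaces of different dimensions. For all other types, \eqref{setup} holds for the set of all components.

Case (c) of Proposition \ref{few} does not occur. If the summands are not of type $\Or_4^+$, this is because $\dim[V,x]$, for $x\in K$ of order $r$, is proportional to the size of the support of $x$. For type $\Or_4^+$ the quasisimple pieces are copies of $\SL_2(q)$ or $\PSL_2(q)$. The space $[V,S]$ is a direct sum of two modules of dimension $2$ when $S$ is pure, and not otherwise.

So (b) holds. Then there are two orbits, which forces $V=U_v\perp U_v^\perp$ with non-isometric summands of odd dimension $a\geqslant5$, each fixed by $H$. An element of order $r$ in $Y$ has a commutator space of dimension $a-1$. This space lies in $U_u\cap U_v^\perp$ or in $U_u^\perp\cap U_v$. These two intersections have equal dimension, which is less than $a$, so both have dimension $a-1$. Thus $A$ fixes the hyperplane $U_u^\perp\cap U_v$ of $U_v$, and $B$ fixes the hyperplane $(U_u\cap U_v^\perp)^g=U_v\cap U_w^\perp$ of $U_v$. Hence each of $A$ and $B$ fixes a point of $U_v$. Moving one point by $\Omega(U_v)$, we can make the two points perpendicular or not, contrary to Lemma \ref{local}.

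\emph{Class $\cC_3$.} By Lemma \ref{torus}, only type $\Or_4^+(q^b)$ remains, and \eqref{setup} holds with $m=2$. Over the algebraic closure, each $K_i$ acts on $V$ as a direct sum of irreducible modules of dimension $2$, and a full diagonal does not. This excludes (c). For every $x\in K_1\cup K_2$ of order $r$, the element $x+x^{-1}$ generates the subfield $\F_{q^b}$ of $\End(V)$ normalised by $H$. So (b) would imply that $g$ normalises this field, and hence that $g\in H$.
\end{proof}

\begin{lemma}\label{tensor}
$H$ is not the stabiliser of a tensor decomposition.
\end{lemma}
\begin{proof}
If there are at least three tensor factors, then Lemma \ref{many} or Proposition \ref{few}(i) applies. So let $V=V_1\otimes V_2$, and choose $r$ admissible for a component with $d$ as large as possible, computed over the field of $L$. If $r$ divides the order of just one component, then Proposition \ref{few}(i) applies. Otherwise \eqref{setup} holds with $m=2$, or $H$ has type $\Or_3(q)\otimes\Or_4^+(q)$. In the latter case $m=3$, and maximality forces $H$ to interchange the two components of $\Or_4^+(q)$. (Type $\Sp_2(q)\otimes\Or_4^+(q)$ is not maximal.)

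Suppose that $x_1$ and $x_2$ have order $r$, and that their minimal polynomials have degrees $n_1$ and $n_2$. Then the minimal polynomial of $x_1\otimes x_2$ has degree at least $n_1+n_2-1>\max(n_1,n_2)$. For $r\neq p$ this is the Cauchy--Davenport theorem, and for $r=p$ it is the Clebsch--Gordan rule. This excludes (c) when $m=2$. In type $\Or_3(q)\otimes\Or_4^+(q)$, the dimension of $[V,x]$ is $8$ for $x$ of order $r$ in the first factor, and it is divisible by $3$ for $x$ in the second. Together with the degree bound, this excludes both (b) and (c).

So $m=2$ and (b) holds. Comparing the dimensions of commutator spaces of $r$-elements gives $\dim V_1=\dim V_2=a$, say. Either the two factors have the same type, or they are $\Sp_a(q)$ and $\Or_a^-(q)$ with $q$ odd.

\emph{Case 1: $K_1=\Sp_a(q)$ and $K_2=\Omega_a^-(q)$.} After reversing the arcs if necessary, we have $Y\leqslant K_1$ and $Y^g\leqslant K_2$. Then $Y$ is irreducible on $V_1$, and it preserves both a symplectic and a symmetric form there. So $A_1$ preserves, up to similarity, a Hermitian form over the field $\End_Y(V_1)$. By Proposition \ref{few}(iii) and Lemma \ref{lps}(c), $B_1$ fixes a point, and therefore $A_1$ is transitive on points. Hence the Hermitian form has no isotropic vectors, and so it has dimension $1$. But then $|A_1|\leqslant2af(q^{a/2}+1)$, which is less than the number of points.

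\emph{Case 2: $V=W\otimes W$, and $H$ does not interchange the factors.} Let $\sigma$ be the map $x\otimes y\mapsto y\otimes x$. By \cite[Sections 4.5, 4.7 and 4.8]{KL}, $a\equiv2\pmod4$, and one of two things happens. Either $L$ is linear or unitary, $q$ is odd, and $\det\sigma=-1$ is a nonsquare in the group of determinants; or $L$ is orthogonal, and $\sigma$ lies outside the connected orthogonal group. Call an isometry \emph{even} if it has square determinant, or lies in the connected group, respectively. Then $g$ and all isometries $x\otimes y$ are even, and $\sigma$ is not.

We use two observations. Let $1\neq Z\leqslant A\cap K_i$ with $Z^g\leqslant K_{3-i}$.
\begin{enumerate}[(1)]
\item $\End_Z(W)\neq F$. Otherwise $g$ would conjugate one of the algebras $\End(W)\otimes1$ and $1\otimes\End(W)$ to the other, contrary to \eqref{normal}.
\item Let $y\in Z$ be a semisimple element without eigenvalues $\pm1$, or a transvection of $W$ in the linear or unitary case. Then the centraliser of $y$ contains an isometry that is not even. Indeed, $y^{g\sigma}$ lies in $K_i$ and has the same canonical form on $W$ as $y$, so it is conjugate to $y$ by an isometry of $W$.
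\end{enumerate}
Number the components so that $Y\leqslant K_2$ and $Y^g\leqslant K_1$.

Suppose first that $a\geqslant6$ and that $W$ is symplectic or orthogonal of minus type. The centraliser of an element of order $r$ in $Y$ is a unitary group, all of whose elements are even. This contradicts (2).

Next let $a=2$. If $r=p$, take $y\in Y$ of order $p$. If $r\neq p$, then $Y$ is cyclic by Proposition \ref{few}(iii), so $A_2\cap T_2$ and $B_1\cap T_1$ are $p'$-groups. Since $|H|_p\leqslant|A|_p^2$, there is then $y\in A\cap K_1$ of order $p$ with $y^g\in K_2$. In either case, an isometry commuting with $y$ acts equivalently on $[V,y]$ and $V/[V,y]$. So it is even, contrary to (2).

We are left with $a\geqslant6$, and $W$ linear, unitary or orthogonal of plus type. By (1), the algebra $\End_Y(W)$ is larger than $F$, and it commutes with an element of order $r$. Hence both $A_2$ and $B_1$ preserve
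\begin{itemize}
\item an extension field, in the linear case;
\item a nonsingular point, in the unitary case;
\item a nonzero subspace of dimension at most $2$, or a quadratic extension field, in the orthogonal case.
\end{itemize}
Let $s$ be a primitive prime divisor of $p^{ef}-1$ given by Lemma \ref{ppd}, where $e=a-1$ in the linear case and $e=a/2$ otherwise. Then $s$ divides $|T_1|$, but it divides neither $|A_2|$ nor $|B_1|$. So $Z=\bO^{s'}(A)$ is a nontrivial subgroup of $K_1$, and $Z^g\leqslant K_2$.

In the orthogonal case, an element of order $s$ in $Z$ has centraliser $\GL_a(q^{a/2})$, all of whose elements are even. This contradicts (2). In the linear case, (1) gives $F<\End_Z(W)\leqslant F\times\F_{q^{a-1}}$, so $A_1$ fixes an antiflag. In the unitary case, $F<\End_Z(W)\leqslant\F_{q^a}\times\F_{q^a}$, so $A_1$ preserves an extension field or a pair of complementary totally singular subspaces. Both conclusions contradict Lemma \ref{lps}(d).
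\end{proof}

Thus $H$ is almost simple whenever $L$ is classical.

\subsection{Exceptional groups}

\begin{lemma}\label{exc}
$L$ is not an exceptional group of Lie type.
\end{lemma}
\begin{proof}
Suppose that it is. Since $L_v$ is large, so is $q$. By \cite{LS90,LS98}, $H$ is parabolic, of subfield or twisted type, or the normaliser of a reductive subgroup of positive dimension. The last kind are listed in \cite[Tables 5.1 and 5.2]{LSS} and \cite{LS04}. Lemmas \ref{par} and \ref{torus} exclude parabolic subgroups and normalisers of tori.

We claim that $\Gamma$ is stationary at a component of $H$. If $H$ has only one insoluble composition factor, this is Lemma \ref{one}. Proposition \ref{few}(i) deals with the types $A_2^3$, $A_2^4$, $A_1^7$ and $A_1^8$, whose components are permuted $2$-transitively. It also applies, with $m=1$, to the largest component in the following types, including their twisted forms:
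\[
\begin{array}{ll}
{}^3D_4:&A_1(q^3)A_1;\\
F_4:&A_1C_3,\ A_1G_2;\\
E_6,\ {}^2E_6:&A_1A_5,\ A_2(q^2)A_2,\ A_2G_2;\\
E_7:&A_1D_6,\ A_2A_5,\ A_1^3D_4,\ A_1(q^3)\,{}^3D_4,\ A_1G_2,\ A_1F_4;\\
E_8:&A_1E_7,\ A_2E_6,\ G_2F_4,\ A_1A_2,\ A_1G_2(q^2),\ A_1\times\Sy_5.
\end{array}
\]
For $A_2(q^2)\,{}^2A_2(q)$ and ${}^2A_2(q)G_2(q)$ we take $r$ to be a primitive prime divisor of $p^{3f}-1$.

The remaining types are $G_2C_3$ in $E_7(q)$ and those in Table \ref{two}. For all of them \eqref{setup} holds with $m=2$.

\begin{table}[ht]
\caption{Stabilisers with two isomorphic components $K_1$ and $K_2$}\label{two}
\begin{tabular}{llcc}
\toprule
$L$&$K$&$\dim\bar K_i$&$\beta$\\
\midrule
$G_2$&$A_1\tilde A_1$&$3$&$2$\\
$F_4$&$A_2^\pm\tilde A_2^\pm$&$8$&$4$\\
$F_4$, ${}^2F_4$ $(p=2)$&$B_2^2$, $({}^2B_2)^2$&$10$&$6$\\
$E_7$&$A_1A_1$&$3$&$0$\\
$E_8$&$(A_4^\pm)^2$&$24$&$2$\\
$E_8$&$D_4^2$, $({}^3D_4)^2$&$28$&$7$\\
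$E_8$&${}^2A_2(q^2)^2$&$16$&$4$\\
$E_8$&$G_2^2$ (in $A_1G_2^2$)&$14$&$6$\\
\bottomrule
\end{tabular}
\end{table}

Suppose that case (c) of Proposition \ref{few} holds. By part (ii), some $K_i$ is conjugate to a full diagonal $S'$, so $K$ is in the table. Let $\mathfrak g$ be the Lie algebra of $\bar G$, and let $\bar K_i$ be the algebraic subgroup corresponding to $K_i$. Then $K_i$ centralises the Lie algebra of $\bar K_{3-i}$. On the other hand, by Schur's Lemma, a composition factor $M_1\otimes M_2$ of $\mathfrak g$ for $K_1K_2$ has an $S'$-fixed space of dimension at most $1$. This space is zero unless $\dim M_1=\dim M_2$. The standard restrictions of $\mathfrak g$ (see \cite{LS04}) show that, in every characteristic, the number of such factors is at most the entry $\beta$ of the table. As $\beta<\dim\bar K_i$, this is a contradiction.

Case (b) requires $K_1$ and $K_2$ to be normal in $H$. This leaves $A_1\tilde A_1$, $A_2^\pm\tilde A_2^\pm$, $A_1A_1$ and $G_2C_3$. Consider the Weyl modules of dimensions $7$, $26$, $56$ and $56$ respectively. Elements of order $r$ in the two components have fixed spaces of the following dimensions:
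\[
3\text{ and }1;\qquad 8\text{ and }2;\qquad 12\text{ and }0;\qquad 20\text{ and at most }14.
\]
When $r=p$, the first and third pairs become $5,3$ and $12,15$. So these elements are not conjugate in $L$, and the claim is proved.

By Lemma \ref{stat}, $T_1$ is $\POm_8^+(q')$, or $\Sp_4(q')$ with $q'$ even. In the first case $H$ has type $D_4$, $D_4T_2$, $A_1^3D_4$, $2^2\times D_4$, $D_4^2$ or $D_4(q^2)$, and $\N_H(K_1)$ induces a triality on $T_1$. In the second case $H$ has type $B_2$ in ${}^2F_4(q)$, or type $B_2^2$ or $B_2(q^2)$ in a group $G$ that involves a graph automorphism of $F_4(q)$. Then $\N_H(K_1)$ interchanges the long and short root elements of $T_1$. In every case $\N_H(K_1)$ is transitive on the families, contrary to Lemma \ref{stat}.
\end{proof}

\subsection{Alternating groups}

\begin{lemma}\label{diag}
If $L$ is alternating, then $H$ is almost simple.
\end{lemma}
\begin{proof}
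Suppose not. By \cite[Theorem 1.3]{CCGLPX}, $H=(T^m.(\Out(T)\times\Sy_m))\cap G$ is of diagonal type, acting on $T^{m-1}$. If $m\geqslant3$, then $H$ acts tightly on its components.

We first show that $\Gamma$ is not stationary. If $m\geqslant3$, then every automorphism of $T$ acts evenly on $T^{m-1}$, since $|T|$ is even. So $\N_H(K_1)$ induces all of $\Aut(T)$. If $m=2$, then $T$ is large. A triality has odd order, so it is an even permutation. A graph automorphism of $\Sp_4(2^f)$ normalises an elementary abelian subgroup of order $2^k\geqslant8$. It therefore lies in a wreath product with base factors $\mathrm{AGL}_k(2)$, and again it is even. So $\N_H(K_1)$ is transitive on the families whenever these are defined, and Lemma \ref{stat} applies.

By Lemma \ref{many}, $H$ does not have many factors. So $T$ is large, and either $T=\A_a$ with $a\geqslant m-5$, or $T$ has Lie type and $m=O(n(T))$. When $m=2$, each $K_i$ is regular on $T$. A full diagonal is not regular, because every automorphism of $T$ has a nontrivial fixed point \cite{Row}. Hence Lemma \ref{alt}(a) and Proposition \ref{few} leave only the case where $m=2$ and $H$ does not interchange $K_1$ and $K_2$.

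In this case inversion is an odd permutation of $T$, all automorphisms of $T$ are even, and $H=T^2.\Out(T)$. As $4$ divides $|T|$, the number of involutions in $T$ is $1$ modulo $4$. By \cite{Her}, $T$ is $\PSL_2(q)$, $\PSL_3(q)$ or $\PSU_3(q)$, with $q$ odd. The first is impossible: an involution in $\mathrm{PGL}_2(q)\setminus T$ centralises a subgroup of $T$ of order $2$ modulo $4$, and so it acts as an odd permutation.

Now Proposition \ref{few}(b) holds, say with $Y\leqslant K_2$, and both pairs $(A_i,B_i)$ are proper. By Lemma \ref{lps}(c), $T=\PSL_3(q)$. Since $r$ divides $|A_2|$ and $|B_1|$, each of $A_1$ and $B_2$ fixes a point or a line. So no element of $A$ or $B$ induces a duality on $T$. This contradicts $H=AB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the theorem is false, then there is a sequence of counterexamples satisfying Hypothesis \ref{hyp}. The socle $L$ is not sporadic, since $L_v$ is large, and it is not exceptional, by Lemma \ref{exc}. By the results on classical groups and Lemma \ref{diag}, $H$ is almost simple. Lemmas \ref{one} and \ref{stat} show that $(A,B)$ is an exceptional pair. As $H$ is large, its socle is $\Sp_4(q)$ with $q$ even, or $\POm_8^+(q)$. So these digraphs are not counterexamples.
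\end{proof}

\section{Proof of Theorem \ref{exist}}

Both constructions follow one pattern. We take a factorisation $H=AA^\tau$, where $\tau$ is an outer automorphism of $H$, and an orthogonal module on which $\tau$ acts as an isometry. We arrange that $\tau$ lies outside $G$, so that $H$ itself is maximal in $G$. We then find an isometry $z$ that centralises $A$ and satisfies $g=z\tau\in G$. Since $A^g=A^\tau$, Lemma \ref{graph}(b) provides the digraph.

\subsection{\texorpdfstring{Stabiliser $\Sp_4(q).f$}{Stabiliser Sp4(q).f}}
Let $q=2^f$, with $f$ odd and sufficiently large, and let $T=\Sp_4(q)$. Then $\Aut(T)=H\langle\tau\rangle$, where $H=T.f$ and $\tau$ is a polarity of the generalised quadrangle of $T$. Let $S=\SL_2(q^2)$ be the field extension subgroup of $T$, and put $A=\N_H(S)$. Then $S^\tau=\Omega_4^-(q)$, and $H=AA^\tau$ by \cite[Table 1]{LPS}. The subgroup $A$ is maximal in $H$, of index $q^2(q^2-1)/2$.

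Let $V$ be the rational cycle space of the incidence graph of the quadrangle, with its standard inner product. It is the Steinberg module of $T$, of dimension $q^4$, and $\Aut(T)$ acts on it by isometries. By a \emph{discriminant} we mean a Gram determinant modulo squares.

\begin{lemma}\label{disc}
The $(-1)$-eigenspace of $\tau$ on $V$ has even dimension and discriminant $q+1$. The discriminant of $V$ is $q^2+1$.
\end{lemma}
\begin{proof}
Let $C_1$ and $C_0$ be the edge and vertex spaces, and let $\partial$ be the boundary map. Then $C_1=V\perp\partial^*C_0$. We use superscripts $\pm$ for the eigenspaces of $\tau$.

The polarity reverses $q^2+1$ edges, and it interchanges the other edges in $(q^2+1)q(q+2)/2$ pairs. This number is even, so both $C_1^+$ and $C_1^-$ have square discriminant. Let $n=(q+1)(q^2+1)$ be the number of points. Then $\dim V^-=\dim C_1^--n=q^2(q^2+1)/2$, which is even.

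Let $M$ be the symmetric $n\times n$ matrix recording whether a point $x$ lies on the line $y^\tau$. The spaces $C_0^\mp$ have orthogonal bases $x\mp x^\tau$ of norm $2$, and $\partial\partial^*$ acts on them as $(q+1)I\pm M$. The matrix $M^2-(q+1)I$ is the adjacency matrix of the collinearity graph. Hence $M$ has the simple eigenvalue $q+1$, the eigenvalue $0$ with multiplicity $q(q^2+1)/2$, and the integer eigenvalues $\pm\sqrt{2q}$ with multiplicities $m_\pm$ adding up to $q(q+1)^2/2$. From $\operatorname{tr}M=q^2+1$ we get $m_+-m_-=(q-1)\sqrt{q/2}$. So $m_+$ and $m_-$ are even when $f\geqslant5$.

Thus every eigenvalue other than $q+1$ has even multiplicity. Since $n$ is odd, $\partial^*C_0^-$ has discriminant $2^n\cdot2(q+1)$, which equals $q+1$ modulo squares. On $C_0^+$, the kernel of $\partial^*$ is spanned by the constant vector, of norm $2n$. So $\partial^*C_0^+$ has discriminant $2^n\cdot2n$, which equals $n$ modulo squares. These are also the discriminants of $V^-$ and $V^+$.
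\end{proof}

\begin{lemma}\label{five}
$V$ has an $A$-invariant subspace $V_0$ of even dimension and discriminant $5$.
\end{lemma}
\begin{proof}
As $f$ is odd, $5$ divides $q^2+1$. Let $\psi$ and $\psi'$ be the two characters of $S$ of degree $q^2-1$ that arise from the characters of order $5$ of a torus of order $q^2+1$. They vanish on the nontrivial elements of order dividing $q^2-1$. The Steinberg character of $T$ vanishes on involutions, and it takes the value $1$ on the nontrivial elements of order dividing $q^2+1$. So the multiplicity of each of $\psi$ and $\psi'$ in $V$ is
\[
\frac{q^4(q^2-1)+q^2(q^2-1)}{q^2(q^4-1)}=1.
\]
Let $V_0$ be the rational subspace affording $\psi+\psi'$. It is $A$-invariant, and $\End_S(V_0)=\Q(\sqrt5)$ consists of self-adjoint maps.

An involution $t\in(A\cap T)\setminus S$ interchanges $\psi$ and $\psi'$, because $q\equiv\pm2\pmod5$. So $t$ anticommutes with $\sqrt5$. Therefore $\sqrt5$ maps one eigenspace of $t$ in $V_0$ onto the other, multiplying the form by $5$. These eigenspaces have odd dimension $q^2-1$, and the lemma follows.
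\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}(a)]
None of $q+1$, $5$, $(q+1)(q^2+1)$ and $5(q^2+1)$ is a square. So there are infinitely many primes $\ell$ modulo which $q^2+1$ is a square while $q+1$ and $5$ are nonsquares. Take such a prime, sufficiently large in terms of $q$, and reduce $V$ modulo $\ell$. Put $G=\POm(V)=\POm^+_{q^4}(\ell)$.

The group $H$ has no subgroup of index $2$, so it lies in $\Omega(V)$. By Lemma \ref{disc}, $\Omega(V)$ contains $-1$ but not $\tau$. Since $T$ is absolutely irreducible, $\N_G(T)=H$. Let $z$ act as $-1$ on $V_0$ and as $1$ on $V_0^\perp$. Then $z$ centralises $A$. The element $g=z\tau$ has determinant $1$ and spinor norm $5(q+1)$, which is a square, so $g\in\Omega(V)$.

It remains to show that $H$ is maximal in $G$. Let $M$ be a maximal subgroup containing $H$; we apply Aschbacher's theorem. The group $T$ has no proper subgroup of $2$-power index \cite{Gur}. Its nontrivial projective representations in characteristic other than $2$ have degree at least $d=q(q-1)^2/2$ \cite{LaS}, and $d^2>q^4$. Hence, even over the algebraic closure, $T$ preserves no direct sum decomposition and no tensor decomposition of $V$.

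If $M$ were in $\cC_6$, then it would follow that $T$ is irreducible on the associated module $\F_2^{8f}$. But by Steinberg's tensor product theorem, the irreducible $\F_2T$-modules have dimensions $4^jb$ with $b$ dividing $f$, and $8f$ is not of this form. As $\ell$ is prime, $M$ is therefore almost simple, with socle $T'\geqslant T$. We use the bounds on degrees in \cite[Sections 5.3 and 5.4]{KL}.

If $T'$ has Lie type in odd characteristic, then it is classical of dimension $n'\geqslant d$. In characteristic $\ell$, the module $V$ is not its natural module, so $q^4\geqslant n'(n'-1)/2-2$. In any other odd characteristic, $q^4$ is at least exponential in $n'$. Both are false. If $T'$ is alternating, then its degree exceeds $d$, and $V$ is the deleted permutation module. Then $T$ is transitive on $q^4+1$ points, although $q^4+1$ is coprime to $|T|$.

So $T'$ has Lie type in characteristic $2$. Since $\ell$ is large, $V$ lifts to characteristic $0$. By \cite{MZ}, apart from finitely many exceptions, the Steinberg character is the only nontrivial irreducible projective character of $2$-power degree of such a group. Thus $|T'|_2=q^4=|T|_2$. As $\bO_2(T)=1$, Tits' lemma on overgroups of a Sylow $2$-subgroup gives $T'=T$. Hence $M=H$.

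Now Lemma \ref{graph}(b) applies. Since $A$ is maximal in $H$, it is the full arc-stabiliser, and the valency is $|H:A|$.
\end{proof}

\subsection{\texorpdfstring{Stabiliser $\POm_8^+(p).2^2$}{Stabiliser of type D4}}

\begin{proof}[Proof of Theorem \ref{exist}(b)]
Let $\bar H=\mathrm{PSO}_8$ be the split adjoint group of type $D_4$ over $\Q$, with its group $\Sy_3$ of graph automorphisms. Let $\tau\in\Sy_3$ be the involution induced by a reflection of $\Or_8$. The fixed groups of the other two involutions are copies $\bar A$ and $\bar A^\tau$ of $\SO_7$, and they intersect in $G_2$. Comparing orders gives $H=AA^\tau$, where $H=\bar H(\F_p)=\POm_8^+(p).2^2$ and $A=\bar A(\F_p)$. Moreover, $|H:A|=p^3(p^4-1)$.

Let $V$ be the irreducible rational representation of $\Or_8$ with highest weight
\[
(4,3,3,0)=\omega_1+3\omega_3+3\omega_4.
\]
It is an orthogonal module for $\bar H\langle\tau\rangle$, and Weyl's formula gives $\dim V=32340$. By Weyl's character formula for the orthogonal group, the trace of a reflection is, up to sign, the dimension of the $\Sp_6$-module with highest weight $(4,3,3)$. This dimension is $1386$. Both numbers $(32340\pm1386)/2$ are odd, so $\det(\pm\tau)=-1$. The highest weight is not fixed by triality. Hence the normaliser of $\bar H$ in $\SO(V)$ is $\bar H\times\{\pm1\}$.

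After applying a graph automorphism, the restriction of $V$ to $\bar A$ becomes the restriction of the module with highest weight $(5,2,2,1)$ to the standard $\SO_7$. By the branching rule, it is the sum of the modules with highest weights $(i,2,j)$, where $2\leqslant i\leqslant5$ and $1\leqslant j\leqslant2$. Each occurs once, and their dimensions are
\[
378,\ 1617,\ 4550,\ 10395,\ 294,\ 1386,\ 4095,\ 9625.
\]
Let $z$ act as $-1$ on the summand of dimension $1617$, and as $1$ on the others. Then $z$ is a rational isometry of determinant $-1$ that centralises $\bar A$. So $g=z\tau\in\SO(V)$.

Choose a sufficiently large prime $p$ modulo which the discriminant of $V$ and the spinor norm of $g$ are squares, and reduce modulo $p$. Then $g$ maps into $L=\POm(V)=\POm^+_{32340}(p)$. Put $G=LH\leqslant\mathrm{PSO}(V)$.

We show that $H$ is maximal in $G$. By Dynkin's classification \cite{Dyn}, the Lie algebra of $\bar H$ is a maximal subalgebra of $\mathfrak{so}(V)$ over $\mathbb C$. This is a first-order property, so it also holds over $\overline{\F}_p$ for large $p$. Let $H\leqslant M\leqslant G$, and let $\hat M$ be the preimage of $M$ in $\SO(V)$. Let $\tilde M$ be the connected algebraic group generated by the one-parameter subgroups through the elements of order $p$ in $\hat M$. It contains $\bar H$, so it is $\bar H$ or $\SO(V)$. In the first case $\hat M$ normalises $\bar H$, and so $M=H$. For the second case we use Nori's theorem \cite{Nor}: when $p$ is large, $\hat M$ contains all elements of order $p$ in $\tilde M(\F_p)$. This gives $M\geqslant L$, and so $M=G$.

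Now Lemma \ref{graph}(b) applies. The arc-stabiliser contains $A$, and it does not contain $\Soc(H)$, since $g\notin H$. As $\Omega_7(p)$ is maximal in $\Soc(H)$ and has normaliser $A$ in $H$, the arc-stabiliser is $A$. The valency is therefore $p^3(p^4-1)$.
\end{proof}

\end{document}
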